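\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\ch{\operatorname{char}}
\def\Pois{\mathrm{Pois}}
\def\Lie{\mathrm{Lie}}

\begin{document}

\title[The sharp bound for the lower central series quotients]
{The sharp bound and the characters of the lower central series
quotients of a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrovolska and Etingof bounded the size of the Young diagrams in the
Jordan-H\"older series of the lower central series quotients $B_m(A_n)$ of
a free associative algebra, and Bapat and Jordan lowered the bound to
$2m-3+2[\frac{n-2}{2}]$. We prove that for $m\ge4$ the largest diagram has
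exactly $\max(2m-3,\,m+n-2)$ squares. Moreover, we compute the character of
$B_m(A_n)$ for all $m$ and $n$, which gives its Hilbert series and the
multiplicities of all its composition factors. We also compute the
characters of all universal Lie nilpotent associative algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^n$, $n\ge2$, and let $A=A_n=T(V)$ be the free associative algebra
on a basis $x_1,\dots,x_n$ of $V$. Put
$$
L_1=A,\quad L_{m+1}=[A,L_m],\quad M_m=AL_m,\quad
B_m=L_m/L_{m+1},\quad N_m=M_m/M_{m+1}.
$$
The $M_m$ are two-sided ideals, and $A/M_m$ is the universal algebra with
$n$ generators in which commutators of length $m$ vanish. The basic problem
about these spaces is to find their Hilbert series.

Feigin and Shoikhet \cite{FS} described $B_2$ and $A/M_3$ by differential
forms. They also showed that the Lie algebra $W_n$ of polynomial vector
fields acts on $B_m$ for $m\ge2$, with composition factors the tensor field
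modules $\F_\lambda$. Dobrovolska and Etingof \cite{DE} proved that for
$m\ge3$ every factor satisfies
$|\lambda|\le(m-1)^2+2[\frac{n-2}2](m-1)$. Arbesfeld and Jordan \cite{AJ}
found a bound linear in $m$ and computed $B_3$. Bapat and Jordan \cite{BJ}
then proved the estimate conjectured in \cite{AJ},
\begin{equation}\label{old}
|\lambda|\le 2m-3+2[\tfrac{n-2}2],
\end{equation}
which to our knowledge is the best one available. The spaces $N_m$ are
$W_n$-modules too \cite{EKM}. For them Kerchev \cite{Ke} obtained the bound
$2m-2+2[\frac{n-2}2]$, and the bound $2m-2$ when $m$ is odd.

Exact answers have been known only in special cases; see the survey
\cite{AE}. The structure of $A/M_m$ is known for $m\le5$, by work of
Volichenko and Stoyanova-Venkova, and Hristova \cite{H1,H2} has partial
results for general $m$. For $n\le3$, Pchelintsev \cite{P} proved that the
ideals $M_m$ coincide with the commutator filtration studied by Kapranov
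\cite{Ka}. This fails for $n\ge4$.

In this paper we find the optimal bound, and we compute the characters of
$B_m$ and $A/M_m$ for all $m$ and $n$. Both results come from a description
of the subspaces $L_m$ and $M_m$ themselves (Theorem \ref{structure}).
Roughly, a polynomial lies in $M_m$ exactly when it lies deep enough in the
commutator filtration, both as it stands and after any set of its variables
is declared odd.

We express the second condition through the substitution $x\mapsto x+dx$.
It comes from the work of Cuntz and Quillen \cite{CQ} and underlies the
Fedosov product used in \cite{FS}. Odd variables were applied to the lower
central series in \cite[Section 5]{AJ} and in \cite{BJ}. Theorem
\ref{structure} is analogous to the description of powers of determinantal
ideals by symbolic powers in \cite{DEP}.

\begin{remark}
The field $\C$ may be replaced by any field of characteristic zero.
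\end{remark}

\section{Results}

\subsection{Tensor field modules and characters}
For a polynomial $GL(V)$-module $X$, let $\ch X$ be its character, a
symmetric power series in $u_1,\dots,u_n$. Setting all $u_a$ equal gives
the Hilbert series. We write $p_\ell$, $e_\ell$, $s_\lambda$ for the power
sums, elementary symmetric functions and Schur functions, and put
$\Delta=\prod_a(1-u_a)$.

If $\lambda_1\ge2$, then $\F_\lambda$ is the space of all polynomial tensor
fields of type $\lambda$. Its character is $s_\lambda/\Delta$, and its
vectors killed by all $\partial_a=\partial/\partial x_a$ have degree
$|\lambda|$. Only such $\lambda$ occur in $B_m$ and $N_m$ for $m\ge3$.
Indeed, any other $\F_\lambda$ contains an exterior power of $V$, while
$M_3$ does not (cf.\ \cite[Lemma 5.1]{AJ}). Hence
\begin{equation}\label{mult}
\Delta\ch B_m=\sum_\lambda[B_m:\F_\lambda]\,s_\lambda\qquad(m\ge3),
\end{equation}
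and similarly for $N_m$. Setting $u_n=0$ shows that these multiplicities do
not depend on $n$, as long as $\lambda$ has at most $n$ rows.

Let $\mu$ be the M\"obius function, and consider the power series
$$
\mathcal P(t;q_\ell)=\prod_{\ell\ge1}(1-t^\ell q_\ell)^{-a_\ell(t)},
\qquad a_\ell(t)=\frac1\ell\sum_{d\mid\ell}\mu(d)\,t^{-\ell/d},
$$
in $t,q_1,q_2,\dots$. Define $P_j$ and $Y_k^r$ by
$$
\mathcal P(t;p_\ell)=\sum_jP_j\,t^j,\qquad
\mathcal P\bigl(t;(1-z^\ell)p_\ell+z^{-\ell}\bigr)
=\sum_{k,r}Y_k^r\,t^k(-z)^r .
$$
By the character formula for the free Lie algebra, $\mathcal P(t;p_\ell)$
is the character of the symmetric algebra $S(\Lie V)$, with $t$ counting
brackets. Separating the factor $S(V)$, we get
$\mathcal P(t;q_\ell)=\exp(\sum q_\ell/\ell)\sum_k\Gamma_k(q_\ell)t^k$.
Here $\Gamma_k$ is the character of the part of $S(\Lie_{\ge2}V)$ with $k$
brackets. It is a polynomial of degree at most $2k$, where
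$\deg q_\ell=\ell$. Thus
\begin{equation}\label{num}
\Delta P_j=\Gamma_j(p_\ell),\qquad
\Delta\sum_rY_k^r(-z)^r=\frac{\prod_a(1-zu_a)}{1-z^{-1}}\;
\Gamma_k\bigl((1-z^\ell)p_\ell+z^{-\ell}\bigr),
\end{equation}
where we expand in $z^{-1}$. In particular, $\Delta Y_k^r$ is a polynomial
of degree at most $n+2k$, and it vanishes for $r>n+2k$.

\subsection{The main results}

\begin{theorem}\label{main}
Let $m\ge4$ and $n\ge2$. The maximum of $|\lambda|$ over the composition
factors $\F_\lambda$ of $B_m(A_n)$ equals
$$
\max(2m-3,\ m+n-2).
$$
For even $m\ge4$, the corresponding maximum for $N_m(A_n)$ equals
$\max(2m-2,\ m+n-2)$.
\end{theorem}

For $n\ge4$ this is strictly less than \eqref{old}, unless $m=4$ and $n$ is
odd. In the remaining cases it shows that \eqref{old} is attained. For
$m=3$ the maximum is $2[n/2]+1$ by \cite{AJ}.

\begin{theorem}\label{chars}
Let $m\ge2$, $k=[\frac{m-1}2]$, and $H_m=\ch(A/M_m)$. Then
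$$
H_m=\sum_{j\le m-2}P_j+\sum_{i<k}\ \sum_{r\ge2(m-1-i)}Y_i^r .
$$
If $m$ is odd, then
$$
\ch B_m=1+(p_1-1)H_m .
$$
If $m$ is even, then
$$
\ch B_m=1+(p_1-1)\Bigl(H_m-\sum_{i<k}\sum_{r\ge m}Y_i^r\Bigr)
-\sum_{i<k}Y_i^m+\sum_{q\ge k+2}Y_k^{2q}.
$$
\end{theorem}

All the sums are finite. Together with \eqref{mult}, Theorem \ref{chars}
gives the Jordan-H\"older series of every $B_m(A_n)$, and, since
$\ch N_m=H_{m+1}-H_m$, of every $N_m(A_n)$. Both theorems are proved in
Section 3.

The last two assertions of the next corollary were conjectured for $n=2$ in
\cite[Section 4]{AJ}.

\begin{corollary}\label{small}
Let $m\ge3$. If $n\le3$, then $\ch B_m=1+(p_1-1)\sum_{j\le m-2}P_j$. For
every $n$, the module $\F_{(m-1,m-2)}$ occurs in $B_m$ exactly once, and
all composition factors of $B_m$ have $\lambda_1\le m-1$.
\end{corollary}

\begin{proof}
Every $Y_i^r$ in Theorem \ref{chars} has $r\ge2i+4$, so it vanishes for
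$n\le3$. For $n=2$ the top degree part of $\Delta\ch B_m$ is therefore
$p_1(u_1u_2)^{m-2}=s_{(m-1,m-2)}$. Finally, a nonzero Lie monomial with
$c\ge1$ brackets contains $x_1$ at most $c$ times. So $\Delta P_j$ has
degree at most $j$ in $u_1$. By \eqref{num}, $\Delta Y_i^r$ has degree at
most $2i+1$ in $u_1$. Hence $\Delta\ch B_m$ has degree at most $m-1$ in
$u_1$.
\end{proof}

\begin{corollary}
The module $B_4(A_n)$ is multiplicity free. Its composition factors
correspond to those of the diagrams
$$
(3,2),\qquad(3,1^{2q-3}),\quad(2,1^{2q-2}),\quad(2,2,1^{2q-3})\qquad(q\ge2)
$$
that have at most $n$ rows.
\end{corollary}

\begin{proof}
We have $\Gamma_1=\frac12(q_1^2-q_2)$ and
$\Gamma_2(p_\ell)=s_{(2,1)}+s_{(2,2)}+e_4$. Formula \eqref{num} gives
$\Delta Y_0^r=e_r-e_{r+1}+\cdots$ and, for $r\ge3$,
$$
\Delta Y_1^r=e_2e_{r-1}-e_1e_r+s_{(2)}e_{r-2}
=s_{(2,2,1^{r-3})}+s_{(3,1^{r-3})}+s_{(2,1^{r-2})}.
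$$
By Theorem \ref{chars},
$$
\Delta\ch B_4=1-e_1+e_2-e_3+(e_1-1)(1+e_2+s_{(2,1)}+s_{(2,2)})
+\sum_{q\ge3}\Delta Y_1^{2q}.
$$
By the Pieri rule this is $s_{(3,2)}+\sum_{q\ge2}\Delta Y_1^{2q}$.
\end{proof}

\begin{remark}
Corollary \ref{small} reproduces, for example, the decompositions of
$B_6(A_2)$ and $B_5(A_3)$ found by computer in \cite{AJ}.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{chars}}

We use the following result of Bapat and Jordan
\cite[Theorem 1.3, Corollary 1.4]{BJ}:
\begin{equation}\label{BJ}
[M_j,L_l]\subset L_{j+l},\qquad M_jM_l\subset M_{j+l-1}
\qquad\text{for odd }j.
\end{equation}

The spaces below are polynomial functors of $V$. Hence they make sense for
a super vector space $V$, and they are determined by their multilinear
parts. We write $X(I)$ for the part of $X$ that is multilinear in the
variables indexed by a finite set $I$. It is a representation of the
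symmetric group $S_I$. The symbol $[\ ,\ ]$ always denotes the ordinary
commutator, $[\ ,\ ]_s$ the supercommutator, and $\Pi$ the change of
parity. We put $a\circ b=\frac12(ab+ba)$.

\subsection{The commutator filtration}
Let $W$ be a super vector space. Let $F^j\subset T(W)$ be the span of the
products of Lie monomials in $W$, formed with $[\ ,\ ]_s$, that contain at
least $j$ brackets in all. Then $F^iF^j\subset F^{i+j}$ and
$[F^i,F^j]_s\subset F^{i+j+1}$, and even derivations preserve $F^j$. By the
PBW theorem, the associated graded algebra is the free Poisson superalgebra
$$
\Pois(W)=S(\Lie W)=\bigoplus_j\Pois_j(W).
$$
We call $j$ the \emph{weight}. The supercharacter of $\Pois(W)$ is
$\mathcal P(t;q_\ell)$, where $q_\ell=p_\ell(W_{\bar0})-p_\ell(W_{\bar1})$.
In particular, for any parities of the variables,
\begin{equation}\label{stir}
\sum_j\dim\Pois_j(I)\,t^j=\prod_{0\le i<|I|}(1+it).
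\end{equation}

\begin{lemma}\label{dec}
Let $x_i$, $i\in I$, be variables of any parities, and let $0\in I$. Every
$f\in T(W)(I)$ can be written uniquely as
\begin{equation}\label{decomp}
f=x_0g+\sum_{i\ne0}[x_i,h_i]_s,
\end{equation}
with $g$ and $h_i$ multilinear in the remaining variables. We have
$f\in F^j$ if and only if $g\in F^j$ and all $h_i\in F^{j-1}$.
\end{lemma}

\begin{proof}
To obtain \eqref{decomp}, move letters from the beginning of a word to its
end until $x_0$ comes first. Uniqueness follows by counting dimensions.
The ``if'' part is clear. By \eqref{stir},
$$
\dim F^j(I)=\dim F^j(I\setminus0)+\sum_{i\ne0}\dim F^{j-1}(I\setminus i),
$$
which gives the ``only if'' part.
\end{proof}

For even variables, $(A/L_2)(I)$ has a basis of cyclic words. So in this
case $f\in L_2$ if and only if $g=0$.

\begin{lemma}\label{free}
If $k\ge1$ and $|I|>2k$, then
$\Pois_k(I)=\sum_{i\ne l}x_i\{x_l,\Pois_{k-1}(I\setminus\{i,l\})\}$.
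\end{lemma}

\begin{proof}
By the sign rule we may assume that the variables are even. Let $K$ be the
quotient of the left side by the right side. Since $|I|>2k$, each monomial
of weight $k$ has the form $x_if$. For any $l\ne i$, Lemma \ref{dec} shows
that $x_if$ is equal in $K$ to an element $x_ix_lg$, which is fixed by the
transposition $(il)$. These transpositions generate $S_I$, so $S_I$ acts
trivially on $K$. But $\Pois(I)$ is the regular representation, and its
invariants have weight $0$. Hence $K=0$.
\end{proof}

\subsection{The filtration $G$ and its symbols}
Let $\widetilde A=T(V\oplus\Pi V)$, with even generators $x_i$ and odd
generators $\theta_i$. Let $Q=\Pois(V\oplus\Pi V)$, and let $Q_k^r$ be its
part of weight $k$ and degree $r$ in the $\theta_i$. Thus $Q_0$ is the de
Rham algebra of $S(V)$, with $dx_i=\theta_i$. Define an algebra
homomorphism
$$
\Phi:A\to\widetilde A,\qquad x_i\mapsto x_i+\theta_i,
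$$
and let $f^+$ and $f^-$ be the even and odd parts of $\Phi(f)$. Put
$$
G_{2k}=\{f\in A: f^+,f^-\in F^k\},\qquad
G_{2k+1}=\{f\in A: f^+\in F^k,\ f^-\in F^{k+1}\}.
$$
This is a decreasing filtration, and each $G_{2k}$ is an ideal. For
$f\in G_{2k}$, let $\sigma_{2k}(f)$ be the class of $f^-$ in $Q_k$. For
$f\in G_{2k+1}$, let $\sigma_{2k+1}(f)$ be the class of $f^+$ in $Q_k$. The
kernel of $\sigma_m$ is $G_{m+1}$.

For $a,f\in A$ we have $(af)^-=a^+f^-+a^-f^+$ and
$$
[a,f]^+=[a^+,f^+]_s+a^-f^--f^-a^-,\qquad
[a,f]^-=[a^+,f^-]_s+[a^-,f^+]_s .
$$
It follows that $[A,G_m]\subset G_{m+1}$, and that
\begin{equation}\label{symb}
\begin{aligned}
\sigma_{2k+1}([a,f])&=2\sigma_0(a)\,\sigma_{2k}(f)&&(f\in G_{2k}),\\
\sigma_{2k+2}([a,f])&=\{\sigma_0(a),\sigma_{2k+1}(f)\}&&(f\in G_{2k+1}),\\
\sigma_{2k}(af)=\sigma_{2k}(fa)&=\sigma_0(a)\,\sigma_{2k+1}(f)
&&(f\in G_{2k+1}).
\end{aligned}
\end{equation}
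In particular,
\begin{equation}\label{easy}
L_{m+1}\subset F^m\cap G_m,\qquad M_{m+1}\subset F^m\cap G_{2[m/2]}.
\end{equation}
We embed $S(V)$ in $A$ by symmetrization. For $a\in S(V)$ we then have
$\Phi(a)\equiv a+da$ modulo $F^1$, as one checks on powers of vectors. So
$\sigma_0(a)=da$.

\begin{lemma}\label{cyc}
Write $f\in A(I)$ in the form \eqref{decomp}. If $f\in F^j\cap G_{2k+1}$,
then $g\in F^j\cap G_{2k+2}$ and $h_i\in F^{j-1}\cap G_{2k}$.
Consequently, the ideal $J=F^j\cap G_{2k}$ has the following properties:
\begin{enumerate}
\item[(i)] if $f\in J$, then $g\in J$;
\item[(ii)] $L_2\cap F^{j+1}\cap G_{2k+1}=[V,J]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{dec} takes care of $F$. For $T\subset I$, let $f^T$ be obtained
from $f$ by replacing $x_i$ with $\theta_i$ for $i\in T$. Then
$\Phi(f)=\sum_Tf^T$, so $f^T\in F^{k+1}$ whenever $|T|$ is odd. Make this
replacement in \eqref{decomp}. As $|T|$ is odd, each commutator has an even
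entry, so it is a supercommutator. Lemma \ref{dec} now gives
$g^{T\setminus0}\in F^{k+1}$ and $h_i^{T\setminus i}\in F^k$. When $T$ runs
over the odd subsets of $I$, the set $T\setminus i$ runs over all subsets
of $I\setminus i$. This proves the first statement. Property (ii) follows
at once. Property (i) follows from $G_{2k}\subset G_{2k-1}$ if $k\ge1$, and
from Lemma \ref{dec} if $k=0$.
\end{proof}

Let $Q\langle\xi\rangle$ be obtained from $Q$ by adjoining one more free
odd generator $\xi$. Let $\delta$ be its even Poisson derivation with
$\delta x_i=\xi\theta_i$ and $\delta\theta_i=\delta\xi=0$. Put
$$
Z=\{f\in Q:\delta f=0\}=\bigoplus_{k,r}Z_k^r .
$$
This is a Poisson subalgebra of $Q$. It contains $da$ for every
$a\in S(V)$, as one again checks on powers of vectors.

\begin{lemma}\label{into}
If $f\in F^j\cap G_m$ and $k=[m/2]$, then
$\sigma_m(f)\in\bigoplus_{r\ge2(j-k)}Z_k^r$.
\end{lemma}

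\begin{proof}
Adjoin $\xi$ to $\widetilde A$, and define an even derivation by
$\tilde\delta x_i=[\xi,\theta_i]$, $\tilde\delta\theta_i=[\xi,x_i]$,
$\tilde\delta\xi=0$. It induces $2\delta$ on the associated graded algebra.
We have $\tilde\delta\Phi(f)=[\xi,\Phi(f)]$, since this holds on
generators. Thus $\tilde\delta f^-=[\xi,f^+]_s$ and
$\tilde\delta f^+=[\xi,f^-]$. If $f\in G_{2k}$, the first of these lies in
$F^{k+1}$. If $f\in G_{2k+1}$, so does the second. Hence
$\delta\sigma_m(f)=0$.

Next, let $\widetilde F^j\subset\widetilde A$ consist of the elements whose
component of $\theta$-degree $r$ lies in $F^{j-[r/2]}$ for every $r$. This
filtration is multiplicative. Moreover,
$[\widetilde F^i,\widetilde F^j]\subset\widetilde F^{i+j+1}$. Indeed, the
commutator of two components is a supercommutator unless both
$\theta$-degrees $r,r'$ are odd, and in that case
$[\frac{r+r'}2]=[\frac r2]+[\frac{r'}2]+1$. Therefore
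$\Phi(F^j)\subset\widetilde F^j$, and $\sigma_m(f)$ has no components with
$j-[r/2]>k$.
\end{proof}

\subsection{The structure of $Z$}

\begin{lemma}\label{Z}
Let $k\ge0$ and $r\ge2k+1$.
\begin{enumerate}
\item[(a)] $Z_k^r$ is spanned by the values of multilinear Poisson
monomials of weight $k$ on $r$ arguments $da_1,\dots,da_r$, where
$a_i\in S(V)$.
\item[(b)] Multiplication by the $\theta_i$ gives a surjection
$V\otimes Z_k^r\to Z_k^{r+1}$, and the Koszul sequence
$S^2V\otimes Z_k^r\to V\otimes Z_k^{r+1}\to Z_k^{r+2}$ is exact.
\item[(c)] $\ch Z_k^r=Y_k^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are statements about polynomial functors. By Schur--Weyl duality it
suffices to prove them for $V=\Pi U$, where $U=\C^n$ and $n\ge2$ is
arbitrary. Now the $x_i$ are odd and the $\theta_i$ are even. Put
$S=S(U)=\C[\theta_1,\dots,\theta_n]$ and $\mathbb P=\operatorname{Proj}S$.
Let $\R$ be the kernel of $U\otimes\O\to\O(1)$. For a vector space or
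vector bundle $E$, put
$$
Q'(E)=S(\Pi E)\otimes S\bigl(\Lie_{\ge2}(\Pi E\oplus U)\bigr),
$$
so that $Q=S\otimes Q'(U)$. Fix the weight $k$ and the degree $s$ in the
$x_i$, and consider only the corresponding components of $Q$, $Q'$ and $Z$.
Let $Q'_b$ be the part of $Q'$ with exactly $b$ letters $\theta_i$ inside
brackets.

The map $\delta$ is an $S$-linear map of free $S$-modules, and its source
has finite rank. Hence $Z=\bigoplus_rH^0(\mathbb P,\mathcal Z(r))$ for a
coherent subsheaf $\mathcal Z$ of $\bigoplus_bQ'_b(U)\otimes\O(-b)$.

\smallskip
\emph{Step 1: the sheaf $\mathcal Z$.}
The substitution $x_i\mapsto y_i=x_i-(\theta_i/\theta_1)x_1$, $i\ge2$,
fixing the other generators, is an automorphism of the localization of the
free Poisson algebra at $\theta_1$. We have $\delta y_i=0$ and
$\delta x_1=\xi\theta_1$. Composing $\delta$ with the substitution
$\xi\mapsto x_1/\theta_1$, we get the derivation that counts the degree in
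$x_1$ with respect to the new generators. Therefore $Z[\theta_1^{-1}]$ is
a free $S[\theta_1^{-1}]$-module. A basis is obtained by substituting $y_i$
for $x_i$ in monomial bases of the spaces
$Q'_b(\langle x_2,\dots,x_n\rangle)$.

Expand such a basis element by the Leibniz rule. One term is obtained by
treating the coefficients $\theta_i/\theta_1$ as scalars. In all other
terms some coefficient enters a bracket, so they have more than $b$ letters
$\theta_i$ inside brackets. The $y_i$ form a local frame of $\R$, and the
same argument applies on every chart $\theta_i\ne0$. Thus the filtration by
$b$ induces a filtration of $\mathcal Z$ with quotients $\G_b(-b)$, where
$\G_b=Q'_b(\R)$.

\smallskip
\emph{Step 2: proof of (b).}
A product of Lie monomials of length at least $2$ with $k$ brackets in all
has at most $2k$ letters. So the possible shapes of monomials give a
surjection
\begin{equation}\label{shapes}
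\bigoplus\Lambda^i\R\otimes\R^{\otimes a}\otimes U^{\otimes b}\to\G_b,
\qquad i+a=s,\quad a+b\le2k.
\end{equation}
It splits, since polynomial functors are semisimple. By the Pieri rule,
$\Lambda^i\R\otimes\R^{\otimes a}$ is a direct sum of bundles $S_\nu\R$
with $\nu_1\le a+1$. Bott's theorem \cite[Corollary 4.1.9]{W} gives
$$
H^q(S_\nu\R(e))=0\quad(q\ge1,\ e\ge\nu_1-q),\qquad
H^0(S_\nu\R(e))=S_{(e,\nu)}U\quad(e\ge\nu_1).
$$
Since $2k+1-b\ge a+1$, we obtain
\begin{equation}\label{van}
H^q(\G_b(r-b))=0\qquad\text{for }q\ge1,\ r\ge2k+1-q.
\end{equation}
So $\mathcal Z$ is $(2k+1)$-regular in the sense of Castelnuovo and
Mumford, and so is its module of sections $Z$. This means that
$\mathrm{Tor}_i^S(Z,\C)$ vanishes in degrees greater than $2k+1+i$
\cite[Chapter 4]{E}. The cases $i=0,1$ give (b).

\smallskip
\emph{Step 3: proof of (a).}
By \eqref{van}, $Z^r$ has a filtration with quotients $H^0(\G_b(r-b))$.
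Take one of the shapes in \eqref{shapes}. Fill its $b$ even slots with
forms $dx_j$, and its $a$ odd slots inside brackets with forms
$d(x_jx_l)$. Multiply the result by a form $d(x_{j_0}\cdots x_{j_i})$ and
by $r-a-b-1\ge0$ forms $dx_j$. We get an element of the kind described in
(a).

The forms $d(x_{j_0}\cdots x_{j_i})$ are sections of $\Lambda^i\R(1)$ that
generate this bundle, by the Koszul complex. As in Step 1, the class of our
element in $H^0(\G_b(r-b))$ is obtained by multiplying sections and
applying \eqref{shapes}. Since \eqref{shapes} splits, it is enough to show
that the products of sections span $H^0(\mathcal B)$, where
$\mathcal B=\Lambda^i\R\otimes\R^{\otimes a}(r-b)$.

They span a $GL(U)$-submodule that generates $\mathcal B$. Write
$\mathcal B=\bigoplus_\nu S_\nu\R(r-b)\otimes C_\nu$ with multiplicity
spaces $C_\nu$. The modules $H^0(S_\nu\R(r-b))=S_{(r-b,\nu)}U$ are
irreducible and pairwise nonisomorphic. So our submodule has the form
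$\bigoplus_\nu S_{(r-b,\nu)}U\otimes C'_\nu$ with $C'_\nu\subset C_\nu$. As
it generates $\mathcal B$, we have $C'_\nu=C_\nu$.

\smallskip
\emph{Step 4: proof of (c).}
By \eqref{van}, the supercharacter of $Z^r$ is the sum of the equivariant
Euler characteristics of the bundles $\G_b(r-b)$. Let $w$ be the class of
$\O(1)$, so that $\R=U-w$ in equivariant $K$-theory. Let
$q_\ell=-p_\ell(U)$ be the power sums of $V$, and let
$\eta(z)=\sum_e\ch(S^eU)z^e$. The generating series of the classes of the
$\G_b$, summed over $k$, $s$ and $b$, with $z$ counting $b$, is
$$
\mathcal P\bigl(t;(1-z^\ell)q_\ell+w^\ell\bigr)/\eta(z).
$$
A term $w^cz^b$ contributes $\chi(\O(r-b+c))=\ch S^{r-b+c}U$, which is the
coefficient of $z^r$ in $z^{b-c}\eta(z)$. So the supercharacter of the
whole space $Z_k^r$ is the coefficient of $t^kz^r$ in
$\mathcal P(t;(1-z^\ell)q_\ell+z^{-\ell})$. For even $V$ the space $Z_k^r$
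has parity $r$, and (c) follows.
\end{proof}

From now on $V$ is even again.

\begin{lemma}\label{lift}
Let $r\ge2k+2$ and $\zeta\in Z_k^r$. If $r$ is even, then
$\zeta=\sigma_{2k+1}(f)$ for some $f\in L_{2k+2}\cap F^{k+r/2}$. If $r$ is
odd, then $\zeta=\sigma_{2k}(f)$ for some
$f\in VL_{2k+2}\cap F^{k+(r-1)/2}$.
\end{lemma}

\begin{proof}
Let $r$ be even. We use Lemma \ref{Z}(a) and induction on $k$. For $k=0$,
we have
$$
\sigma_1\bigl([a_1,\,a_2[a_3,a_4]\cdots[a_{r-1},a_r]]\bigr)
=2^{r/2}da_1\cdots da_r\qquad(a_i\in S(V)).
$$
For $k\ge1$, Lemma \ref{free} shows that $Z_k^r$ is spanned by elements
$da\,\{db,\zeta'\}$ with $a,b\in S(V)$ and $\zeta'\in Z_{k-1}^{r-2}$. Let
$f'\in L_{2k}\cap F^{k-2+r/2}$ be a lift of $\zeta'$. By \eqref{symb},
$f=\frac12[a,[b,f']]$ is a lift of $da\,\{db,\zeta'\}$. The case of odd $r$
follows from the even case, Lemma \ref{Z}(b) and the last line of
\eqref{symb}.
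\end{proof}

\subsection{The subspaces $L_m$ and $M_m$}

\begin{lemma}\label{sign}
Let $J=F^j\cap G_{2k}$ with $k\ge1$, and let $|I|\ge2$. Given
$h_i\in(J+L_2)(I\setminus i)$ for $i\in I$, there are
$v_{il}=v_{li}\in J(I\setminus\{i,l\})$ such that
$h_i-\sum_{l\ne i}x_l\circ v_{il}\in L_2$ for all $i$.
\end{lemma}

\begin{proof}
Let $C_i$ be the image of $J(I\setminus i)$ in $A/L_2$, and write $(h)_i$
for the class of $h$ in $C_i$. Let $K$ be the quotient of
$\bigoplus_iC_i$ by the elements $(x_lv)_i+(x_iv)_l$, where
$v\in J(I\setminus\{i,l\})$. We must show that $K=0$.

Let $c\in C_i$ and $l\ne i$. By Lemma \ref{cyc}(i), $c=(x_lv)_i$ for some
$v\in J$. So the transposition $(il)$ acts on the class of $c$ in $K$ by
$-1$. These transpositions generate $S_I$, so $K$ is a multiple of the sign
representation. If $K\ne0$, then by Frobenius reciprocity $J(I\setminus i)$
contains the standard polynomial, that is, the alternating sum of all
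words. But the image of this polynomial under $\Phi$ has the nonzero
component $\pm(|I|-1)!\prod_{l\ne i}\theta_l$ modulo $F^1$. So it does not
lie in $G_2\supset J$.
\end{proof}

The case $m=3$ of the next lemma is due to Feigin and Shoikhet \cite{FS}.

\begin{lemma}\label{odd}
For odd $m\ge3$ we have $L_2\cap M_m=L_m$.
\end{lemma}

\begin{proof}
It suffices to show that $M_m(I)\subset x_0A+L_m$, because a multilinear
element $x_0g$ lies in $L_2$ only if $g=0$. Modulo $L_m$, the space
$M_m(I)$ is spanned by elements $a_0\circ\ell$, where $\ell$ is a Lie
monomial in words $a_1,\dots,a_m$, and $a_0$ is a word, possibly empty.

Treat $a_0,\dots,a_m$ as letters, each used once in every expression below.
For Lie monomials $u,v$ of odd lengths, let $\langle u,v\rangle$ be the
class of $u\circ v$ modulo $L_m$. If $l$ is a Lie monomial of even length,
then \eqref{BJ} gives
$$
[l,u]\circ v+u\circ[l,v]=[l,u\circ v]\in[L_{|l|},M_{|u|+|v|-1}]\subset L_m .
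$$
Hence, for monomials of odd lengths, $R(a,b,c,d)=\langle[[a,b],c],d\rangle$
is skew in $c,d$. It is also skew in $a,b$, and its cyclic sum over $a,b,c$
vanishes. As for a curvature tensor, it follows that
$R(a,b,c,d)=R(c,d,a,b)$. Thus
$$
\langle[[u,b],c],v\rangle=-\langle u,[[c,v],b]\rangle .
$$

Let $a_i$ be the word containing $x_0$. If $i\ne0$, write $\ell$ as a
combination of left-normed monomials beginning with $a_i$, and apply the
last identity repeatedly. In all cases we get
$a_0\circ\ell\equiv a_i\ell'$ modulo $L_m$, with $\ell'\in L_m$. Finally,
if $a_i=px_0q$, then $a_i\ell'\equiv x_0q\ell'p$ modulo $[A,M_m]$, and
$[A,M_m]\subset L_{m+1}$ by \eqref{BJ}.
\end{proof}

\begin{theorem}\label{structure}
For all $m\ge1$,
$$
M_{m+1}=F^m\cap G_{2[m/2]},\qquad L_{m+1}=L_2\cap F^m\cap G_m .
$$
\end{theorem}

\begin{proof}
By \eqref{easy}, only the inclusions $\supset$ need proof. We show by
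induction on $k$ that $M_{2k+1}=F^{2k}\cap G_{2k}$. This is trivial for
$k=0$. Assume it for some $k$. By Lemma \ref{cyc}(ii) and \eqref{BJ},
\begin{equation}\label{Leven}
L_2\cap F^{2k+1}\cap G_{2k+1}=[V,M_{2k+1}]\subset L_{2k+2}.
\end{equation}
Let $f\in F^{2k+2}\cap G_{2k+2}$ be a nonzero multilinear element, so that
its degree is at least $2k+3$. We prove that $f\in M_{2k+3}$ by a second
induction, on the degree. In \eqref{decomp} we have $g\in M_{2k+3}$, by
Lemma \ref{cyc}(i) and this induction. So by Lemma \ref{cyc}(ii) we may
assume that
$$
f=\sum_{i\in I}[x_i,h_i],\qquad h_i\in F^{2k+1}\cap G_{2k}.
$$
We modify the $h_i$ twice, using the identity
\begin{equation}\label{jor}
[x,y\circ v]+[y,x\circ v]=[x\circ y,v]=x\circ[y,v]+y\circ[x,v].
\end{equation}

First, $0=\sigma_{2k+1}(f)=2\sum_i\theta_i\sigma_{2k}(h_i)$. By Lemma
\ref{into}, $\sigma_{2k}(h_i)$ is a sum of elements of the spaces $Z_k^r$
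with odd $r\ge2k+3$. By Lemma \ref{Z}(b),
$\sigma_{2k}(h_i)=\sum_{l\ne i}\theta_l\zeta_{il}$, where the
$\zeta_{il}=\zeta_{li}$ are multilinear and lie in the sum of the $Z_k^r$
with even $r\ge2k+2$. By Lemma \ref{lift}, there are multilinear
$w_{il}=w_{li}\in L_{2k+2}$ with $\sigma_{2k+1}(w_{il})=\zeta_{il}$.
Replace $h_i$ by $h_i-\sum_lx_l\circ w_{il}$. By \eqref{jor}, this changes
$f$ by an element of $L_{2k+3}$. By \eqref{symb}, we now have
$h_i\in F^{2k+1}\cap G_{2k+1}$.

Second, put $J=F^{2k+1}\cap G_{2k+2}$. By Lemma \ref{cyc}, $h_i\in J+L_2$.
Choose $v_{il}\in J$ as in Lemma \ref{sign}. Then
$h_i-\sum_lx_l\circ v_{il}$ lies in $L_2\cap F^{2k+1}\cap G_{2k+1}$, hence
in $L_{2k+2}$ by \eqref{Leven}. So \eqref{jor} gives
$$
f\equiv\sum_{i\ne l}x_i\circ[x_l,v_{il}]\pmod{L_{2k+3}}.
$$
The elements $[x_l,v_{il}]$ lie in $F^{2k+2}\cap G_{2k+2}$ and have smaller
degree than $f$. They therefore lie in $M_{2k+3}$, and so does $f$. This
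completes both inductions.

The formula for $L_{m+1}$ now follows from \eqref{Leven} for odd $m$, and
from Lemma \ref{odd} for even $m$. It remains to show that a multilinear
$f\in F^{2k+1}\cap G_{2k}$ lies in $M_{2k+2}$. By Lemmas \ref{into} and
\ref{lift}, after subtracting an element of $VL_{2k+2}$ we may assume that
$f\in G_{2k+1}$. Then in \eqref{decomp} we have $g\in F^{2k+1}\cap G_{2k}$
and $h_i\in M_{2k+1}$, by Lemma \ref{cyc}. So $g\in M_{2k+2}$ by induction
on the degree, and $[x_i,h_i]\in L_{2k+2}$ by \eqref{BJ}.
\end{proof}

\subsection{Proof of Theorem \ref{chars}}
Put
$$
h(k,j)=\ch\bigl(A/(F^j\cap G_{2k})\bigr),\qquad
b(m,j)=\ch\bigl(L_2/(L_2\cap F^j\cap G_m)\bigr).
$$
Let $m\in\{2i,2i+1\}$ and $j\ge2i+1$. By Lemmas \ref{into} and \ref{lift},
$\sigma_m$ identifies $(F^j\cap G_m)/(F^j\cap G_{m+1})$ with the sum of the
$Z_i^r$ over $r\ge2(j-i)$, $r\not\equiv m\pmod2$. For odd $m$ the lifts can
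be taken in $L_2$. Hence Lemma \ref{Z}(c) gives
\begin{align}
h(k,j)&=\sum_{a<j}P_a+\sum_{i<k}\ \sum_{r\ge2(j-i)}Y_i^r
&&(j\ge2k-1),\label{A}\\
b(2k+2,j)-b(2k+1,j)&=\sum_{q\ge j-k}Y_k^{2q}&&(j\ge2k+1).\label{B}
\end{align}
By Theorem \ref{structure}, $H_m=h([\frac{m-1}2],m-1)$, so \eqref{A} gives
the formula for $H_m$.

Next we use the cyclic derivative \cite{RSS}. For $f\in A(I)$, $|I|=N\ge1$,
write $f\equiv x_ig_i$ modulo $L_2$. The maps $f\mapsto(g_i)$ and
$(g_i)\mapsto\sum_i[x_i,g_i]$ form a sequence
$$
0\to(A/L_2)(I)\to\bigoplus_iA(I\setminus i)\to L_2(I)\to0 .
$$
Their composition vanishes, since the sum telescopes when $f$ is a word.
The first map is injective and the second is surjective. The dimensions are
$(N-1)!$, $N!$ and $N!-(N-1)!$, so the sequence is exact.

Let $J=F^j\cap G_{2k}$ with $j\ge1$. By Lemma \ref{cyc}(i), $f$ lies in
$J+L_2$ if and only if all the $g_i$ lie in $J$. So we get an exact
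sequence
$$
0\to J/(L_2\cap J)\to V\otimes J\to[V,J]\to0 .
$$
Thus $\ch(L_2\cap J)-\ch[V,J]=(1-p_1)\ch J$. By Lemma \ref{cyc}(ii) and the
equality $\ch A=1/(1-p_1)$, this says that
\begin{equation}\label{Cc}
b(2k+1,j+1)-b(2k,j)=1+(p_1-1)h(k,j)\qquad(j\ge1).
\end{equation}

By Theorem \ref{structure}, $\ch B_m=b(m,m)-b(m-1,m-1)$. For $m=2k+1$ the
required formula is \eqref{Cc} with $j=2k$.

Let $m=2k+2$, and put $D_c=b(2c+1,k+c+2)-b(2c+1,k+c+1)$ for $0\le c\le k$.
By \eqref{B},
$$
\ch B_m=D_k+\sum_{q\ge k+2}Y_k^{2q}.
$$
Since $L_2\subset G_1$, we have $b(1,j)=b(0,j)$. So \eqref{Cc} gives
$D_0=1+(p_1-1)\sum_{a\le k}P_a$. Now let $1\le c\le k$ and $j=k+c$. Using
\eqref{Cc}, and then \eqref{B} and \eqref{A}, we find
\begin{align*}
D_c&=b(2c,j+1)-b(2c,j)+(p_1-1)\bigl(h(c,j+1)-h(c,j)\bigr)\\
&=D_{c-1}-Y_{c-1}^m+(p_1-1)\Bigl(P_j-\sum_{i<c}
\bigl(Y_i^{2(j-i)}+Y_i^{2(j-i)+1}\bigr)\Bigr).
\end{align*}
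Summing over $c$ gives
$$
D_k=1-\sum_{i<k}Y_i^m+(p_1-1)\Bigl(\sum_{a\le m-2}P_a
-\sum_{i<k}\ \sum_{m\le r<2(m-1-i)}Y_i^r\Bigr).
$$
The expression in the large parentheses is
$H_m-\sum_{i<k}\sum_{r\ge m}Y_i^r$, which proves the theorem.\qed

\subsection{Proof of Theorem \ref{main}}
Multiply the formulas of Theorem \ref{chars} by $\Delta$. By \eqref{num},
the polynomials $\Delta$, $\Delta P_j$ and $\Delta Y_i^r$ have degrees at
most $n$, $2j$ and $n+2i$ respectively. In $\ch B_m$ we have $j\le m-2$ and
$2i\le m-2$, and $Y_i^r$ is multiplied by $p_1$ only when $2i\le m-3$.
Hence
$$
\deg(\Delta\ch B_m)\le\max(2m-3,\ m+n-2).
$$
For even $m$, the difference $\ch N_m=H_{m+1}-H_m$ involves only
$j\le m-1$ and $2i\le m-2$. So
$\deg(\Delta\ch N_m)\le\max(2m-2,\,m+n-2)$. By \eqref{mult}, this proves
the upper bounds.

The diagram $(m-1,m-2)$ occurs in $B_m$ by Corollary \ref{small}. The
diagram $(m-1,m-1)$ occurs in $N_m$, because
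$\Delta\ch N_m=\Gamma_{m-1}(p_\ell)$ when $n=2$. This finishes the proof
for $n\le3$. For $n\ge4$ it remains to find a composition factor with
$|\lambda|=m+n-2$. It suffices to find a nonzero vector of degree $m+n-2$
killed by all $\partial_a$, since such a vector has a nonzero image in some
composition factor.

Let $k\ge1$, and put
$$
\zeta=\theta_1\cdots\theta_n\,\{\theta_1,\theta_1\}^{k-1}\gamma,\qquad
\gamma=\begin{cases}
\{\theta_1,\theta_1\},&n\text{ even},\\
\{\theta_1,x_2\}-\{\theta_2,x_1\},&n\text{ odd}.
\end{cases}
$$
For odd $n$ we have
$\delta\gamma=\{\theta_1,\xi\}\theta_2-\{\theta_2,\xi\}\theta_1$, which is
annihilated by $\theta_1\cdots\theta_n$. So in both cases $\zeta$ is a
nonzero element of $Z_k^r$, where $r=2k+2[n/2]\ge2k+4$. Its total degree is
$n+2k$. By Lemma \ref{lift}, $\zeta=\sigma_{2k+1}(f)$ for some
$f\in L_{2k+2}\cap F^{2k+2}$ of degree $n+2k$.

The vector field $\partial_a$ acts on $B_m$ and $N_m$ through the
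derivation of $A$ with $\partial_ax_i=\delta_{ai}$. Extend this derivation
to $\widetilde A$ by $\partial_a\theta_i=0$. It commutes with $\Phi$, and
the induced derivation of $Q$ kills $\zeta$. Hence, by Theorem
\ref{structure},
$$
\partial_af\in L_2\cap F^{2k+2}\cap G_{2k+2}=L_{2k+3}.
$$
On the other hand, $f\notin G_{2k+2}\supset M_{2k+3}$. So $f$ gives the
required vector in both $B_{2k+2}$ and $N_{2k+2}$.

Finally, $[x_1,f]\in L_{2k+3}$ has degree $n+2k+1$, and
$\partial_a[x_1,f]=[x_1,\partial_af]\in L_{2k+4}$. By \eqref{symb},
$\sigma_{2k+2}([x_1,f])=\{\theta_1,\zeta\}$. The part of this element with
$n-1$ letters $\theta_i$ outside brackets is
$$
\sum_a\pm\{\theta_1,\theta_a\}\,
\theta_1\cdots\widehat{\theta_a}\cdots\theta_n\,
\{\theta_1,\theta_1\}^{k-1}\gamma\ne0 .
$$
Thus $[x_1,f]\notin G_{2k+3}\supset L_{2k+4}$, and $[x_1,f]$ gives the
required vector in $B_{2k+3}$.\qed

\end{document}
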